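\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Area}{\mathrm{Area}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}
\title{Index and Area of Minimal Surfaces in Aspherical 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find closed aspherical 3-manifolds, each with an open set of metrics, in which the Morse index of an embedded minimal surface bounds its area. This gives a negative answer to a question of Marques and Neves.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Chodosh, Ketover and Maximo showed that in a closed 3-manifold of positive scalar curvature, the area of an embedded minimal surface is bounded in terms of its Morse index \cite{CKM}. Carlotto proved a related generic finiteness theorem \cite{Carlotto}. The closed orientable manifolds that carry such metrics are the connected sums of spherical space forms and copies of $S^2\times S^1$.

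Marques and Neves recently proved that on every other closed orientable 3-manifold, each bumpy metric has a sequence of immersed two-sided minimal surfaces of index one whose images have area tending to infinity \cite[Theorem 1.2]{MN}. Their surfaces lift to embeddings in finite covers. They left open whether there is always such a sequence of surfaces embedded in the manifold itself, and showed that there is when the cup product on first cohomology is nontrivial \cite[Theorem 1.5]{MN}.

We show here that embedded sequences need not exist. Our examples are small perturbations of locally homogeneous metrics, and in them there is an area bound for every value of the index.

An {\em embedded minimal surface} will always be closed and connected, but may be one-sided. A metric is {\em bumpy} if no closed immersed minimal surface has a nontrivial Jacobi field. We say that {\em index bounds area} in $(M,g)$ if, for each $I$, the embedded minimal surfaces of index at most $I$ have bounded area. Spaces of metrics have the $C^\infty$ topology.

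A {\em triangle orbifold} is a 2-sphere with three cone points whose orders satisfy $1/p+1/q+1/r\le1$. A Seifert manifold over such an orbifold is aspherical. If its Euler number is nonzero, it has locally homogeneous metrics modeled on $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}_2(\mathbb R)$ \cite{Scott}. These {\em standard metrics} are described in Section~\ref{seifert}. The Brieskorn homology sphere $\Sigma(2,3,7)$ is one of the infinitely many manifolds of this kind.

\begin{theorem}\label{main}
Let $M$ be a closed orientable Seifert manifold over a triangle orbifold, with nonzero Euler number, and let $g_0$ be a standard metric on $M$. Then $g_0$ has a neighborhood $\UU$ such that, for every $g\in\UU$, index bounds area in $(M,g)$ and no two-sided embedded minimal surface in $(M,g)$ is stable.
\end{theorem}

The proof is completed in Section~\ref{proofs}. The answer to the question of Marques and Neves is an immediate consequence.

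\begin{corollary}\label{finite}
Each of these aspherical manifolds has a bumpy metric for which there are only finitely many embedded minimal surfaces of each index.
\end{corollary}

\begin{proof}
Bumpy metrics are dense \cite{White}, so $\UU$ contains one. By Sharp's compactness theorem \cite{Sharp}, infinitely many embedded minimal surfaces of bounded index and area would have a limit surface whose two-sided cover carries a nontrivial Jacobi field.
\end{proof}

The hypothesis on the base is necessary among orientable base orbifolds, so in this class of manifolds the question has a complete answer.

\begin{theorem}\label{classify}
Let $M$ be a closed, orientable, aspherical Seifert manifold with orientable base and nonzero Euler number. The following are equivalent.
\begin{enumerate}
\item Every bumpy metric on $M$ has two-sided embedded minimal surfaces of index one and arbitrarily large area.
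\item The base of $M$ is not a triangle orbifold.
\end{enumerate}
\end{theorem}

The area bound comes from the Killing field tangent to the fibers. An embedded surface of bounded index and large area has a nearby parallel sheet at most of its points. The distance to this sheet is almost a positive Jacobi field. Comparing it with the normal component of the Killing field shows, in an averaged sense, that this component does not change sign. Since the Euler number is nonzero, Stokes' theorem then forces the surface to be almost tangent to the fibers. In the limit we obtain a geodesic in the base that never crosses itself, and a triangle orbifold has no such geodesic.

Several of these ideas have a long history. The construction of Jacobi fields from nearby sheets is standard \cite{CMbook}, and our use of the logarithm of a positive solution follows Fischer-Colbrie and Schoen \cite{FCS}. The dichotomy between surfaces tangent and transverse to the fibers was studied for $\pi_1$-injective minimal surfaces by Hass \cite{Hass}, and for parabolic stable surfaces by Manzano, P\'erez and Rodr\'iguez \cite{MPR}. For the metric $g_0$ itself, the absence of closed two-sided stable embedded surfaces follows from this dichotomy. Ohshika studied minimal representatives of incompressible measured laminations in Seifert geometries \cite{Ohshika}. The surfaces considered here are compressible and unstable, and the metrics in $\UU$ need have no Killing field. Some restriction on the metric is unavoidable, since Colding and Minicozzi constructed open sets of metrics on any 3-manifold with stable embedded tori of unbounded area \cite{CMtori}.

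\section{Surfaces with many sheets}\label{sheets}

In this section $(M,g_0)$ is any closed oriented Riemannian 3-manifold. Fix $r_0>0$ and a neighborhood $\UU_0$ of $g_0$ whose members are $2$-bi-Lipschitz to $g_0$, have injectivity radius greater than $2r_0$, and satisfy uniform bounds on the curvature tensor and its first derivative.

Let $\Sigma$ be an embedded minimal surface for a metric $g\in\UU_0$, with second fundamental form $A$. We write $B(x,r)$ for an intrinsic ball in $\Sigma$. The unit normal vectors of $\Sigma$ form a closed surface $\hS$ that double covers $\Sigma$. It has a tautological unit normal $\nu$, and hence an orientation. For functions on $\hS$ we set
$$
Lf=\Delta f+qf,\qquad Q(f)=\int_{\hS}|\nabla f|^2-qf^2,\qquad q=|A|^2+\mathrm{Ric}(\nu,\nu).
$$
We call $\hS$ {\em stable} if $Q\ge0$. This holds when $\Sigma$ is two-sided and stable.

Each $B(x,r_0)$ lies in an embedded ball of $M$ and is therefore two-sided. Schoen's estimate \cite{Schoen} gives a constant $C_0$, depending only on $\UU_0$, such that $|A|(x)\le C_0$ whenever $B(x,r_0)$ is stable. Define
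$$
G(\Sigma,R)=\{x\in\Sigma~:~|A|\le C_0\mbox{ on }B(x,R)\}.
$$

We use the following part of the description of degenerating sequences in \cite[Theorem 1.17]{CKM}. Let $\Sigma_j$ be embedded minimal surfaces of index at most $I$ in a fixed closed Riemannian 3-manifold. After passing to a subsequence, there are a finite set $\BB\subset M$ and a number $\rho>0$ with these two properties.
\begin{enumerate}
\item[(i)] The curvature of $\Sigma_j$ is uniformly bounded on each compact subset of $M\setminus\BB$.
\item[(ii)] There is a union $N_j$ of components of the part of $\Sigma_j$ within distance $2\rho$ of $\BB$, such that the area of $N_j$ and the curvature of $\Sigma_j\setminus N_j$ are bounded independently of $j$.
\end{enumerate}
The bounds in (i) and (ii) depend on the sequence. We first show that the universal bound $C_0$ holds outside a set of bounded area.

\begin{lemma}\label{good}
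Let $g\in\UU_0$, and let $\Sigma_j$ be embedded minimal surfaces in $(M,g)$ of index at most $I$ that satisfy (i) and (ii). For each $R$, the area of $\Sigma_j\setminus G(\Sigma_j,R)$ is bounded independently of $j$.
\end{lemma}

\begin{proof}
Choose $K$ so large that $Z_j=\{x\in\Sigma_j:|A|(x)>K\}$ lies in $N_j$ and within distance $\rho$ of $\BB$. Let $Z_j(r)$ be the intrinsic $r$-neighborhood of $Z_j$. Then $Z_j(\rho)\subset N_j$ has bounded area.

For $r\ge\rho$, take a maximal $\rho/8$-separated set $\{y_k\}$ among the points at intrinsic distance $r-\rho/4$ from $Z_j$. We have $|A|\le K$ on each $B(y_k,\rho/2)$. So these balls have area bounded above, and the balls $B(y_k,\rho/16)$ have area bounded below. The smaller balls are disjoint and lie in $Z_j(r)$, while the larger ones cover $Z_j(r+\rho/8)\setminus Z_j(r)$. Hence
$$
\Area(Z_j(r+\rho/8))\le C\,\Area(Z_j(r)),
$$
with $C$ independent of $j$ and $r$. By induction, $Z_j(r)$ has bounded area for each fixed $r$. An intrinsic ball of radius $r$ either lies in $Z_j(2r)$ or satisfies $|A|\le K$. In the second case volume comparison applies. Thus all intrinsic balls of a given radius have area bounded independently of $j$.

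A maximal family of disjoint unstable intrinsic balls of radius $r_0$ has at most $I$ members. If $x$ is at distance at least $2r_0$ from their centers, then $B(x,r_0)$ is stable and $|A|(x)\le C_0$. Therefore $\Sigma_j\setminus G(\Sigma_j,R)$ is covered by at most $I$ balls of radius $R+2r_0$.
\end{proof}

Next suppose that $\varphi$ is a positive Lipschitz function on an open subset of $\hS$, and that $L\varphi\le h\varphi$ weakly for a bounded function $h$. Put $w=\nabla\log\varphi$. For a Lipschitz function $f$ with compact support in this open set,
$$
|\nabla f-fw|^2=|\nabla f|^2-\langle\nabla\varphi,\nabla(f^2/\varphi)\rangle .
$$
Testing the inequality for $\varphi$ against $f^2/\varphi$ gives
\begin{equation}\label{ground}
\int_{\hS}|\nabla f-fw|^2\le Q(f)+\int_{\hS}hf^2 .
\end{equation}
Embeddedness provides a function $\varphi$ for which the last term is small.

\begin{lemma}\label{gap}
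Let $\Sigma_j$ be embedded minimal surfaces in $(M,g)$ whose curvature is uniformly bounded on a neighborhood of a compact set $E\subset M$. For each $\eta>0$ there are a constant $C$, independent of $j$, and bounded measurable tangent vector fields $w_j$ on $\hS_j$, such that
$$
\int_{\hS_j}|\nabla f-fw_j|^2\le Q(f)+\eta\int_{\hS_j}f^2+C\sup f^2
$$
for every Lipschitz function $f$ on $\hS_j$ supported over $E$.
\end{lemma}

\begin{proof}
We work over a smaller neighborhood of $E$, whose closure lies in the given one. All constants are independent of $j$. For $x\in\hS_j$, let $d(x)\in(0,\infty]$ be the first positive time at which the geodesic with initial velocity $\nu(x)$ meets $\Sigma_j$.

Disjoint sheets of bounded curvature have nearly parallel tangent planes where they are close. So there are $r,\delta_0>0$ such that, if $d(x)<\delta_0$, the sheet met by this geodesic is the normal graph of a positive function $v$ over $B(x,r)$, with $v$ small in $C^1$ and bounded in $C^3$. Such graphs are ordered where their domains overlap, since $\Sigma_j$ is embedded. It follows that $d=v$ near $x$.

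Both $v$ and $0$ solve the minimal surface equation for normal graphs. Thus $v$ solves a homogeneous linear equation that is uniformly elliptic, with uniformly controlled coefficients. Harnack's inequality and the Schauder estimates bound the $C^2$ norm of $v$ on $B(x,r/2)$ by a multiple of $v(x)$. The linearization of the minimal surface equation at $0$ is $L$. We conclude that $\{d<\delta_0\}$ is open, that $d$ is smooth there, and that on this set
$$
|\nabla d|\le C_1d,\qquad |Ld|\le C_1d^2 .
$$
Choose $0<\delta<\delta_0$ with $C_1\delta\le\eta$, and let $\varphi=\min\{d,\delta\}$. This is a positive Lipschitz function. By Kato's inequality, $\Delta\varphi\le 1_{\{d<\delta\}}\Delta d$ weakly. Since $q$ is uniformly bounded,
$$
L\varphi\le\bigl(\eta+C_2\,1_{\{d\ge\delta\}}\bigr)\varphi .
$$
Take $w_j=\nabla\log\varphi$ over $E$ and $w_j=0$ elsewhere. By \eqref{ground}, it remains to bound the area of $\{d\ge\delta\}$.

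Regard $\hS_j$ as a subset of the unit tangent bundle of $M$. Suppose that two of its points are within distance $\sigma$ in this bundle but at intrinsic distance at least $r$. If $\sigma$ is small, they lie on distinct, nearly parallel sheets, and their normals point to the same side. The normal geodesic from one of the points then meets the other sheet, at a time that tends to zero with $\sigma$. So for some $\sigma>0$ depending on $\delta$, the two points cannot both lie in $\{d\ge\delta\}$. Cover the unit tangent bundle by finitely many sets of diameter less than $\sigma$. We see that $\{d\ge\delta\}$ is covered by a bounded number of intrinsic balls of radius $r$, each of bounded area.
\end{proof}

We now collect what will be needed later. Write $\av(f)$ for the average of $f$ over $\hS$.

\begin{lemma}\label{package}
Let $g\in\UU_0$. Suppose that index does not bound area in $(M,g)$, or that $\hS$ is stable for some embedded minimal surface $\Sigma$. Then for all $\eta,R>0$ there are an embedded minimal surface $\Sigma\subset(M,g)$, a Lipschitz function $\chi:\hS\to[0,1]$, and a bounded measurable tangent vector field $w$ on $\hS$, such that
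\begin{enumerate}
\item[(a)] $\av(|\nabla\chi|^2+1-\chi)\le\eta$,
\item[(b)] whenever $f$ is the product of $\chi$ and a smooth function,
$$
\av(|\nabla f-fw|^2)\le\frac{Q(f)}{\Area(\hS)}+\eta\sup f^2,
$$
\item[(c)] $\Area(G(\Sigma,R))\ge\frac12\Area(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\hS$ is stable, let $\varphi$ be a positive first eigenfunction of $L$ on each component, so that $L\varphi\le0$. Take $\chi=1$ and $w=\nabla\log\varphi$. Then (b) follows from \eqref{ground}, and $G(\Sigma,R)=\Sigma$.

Otherwise there are surfaces $\Sigma_j$ of bounded index, with area tending to infinity, that satisfy (i) and (ii). By the monotonicity formula, the area of $\Sigma_j$ in any ball of $M$ of radius $s\le r_0$ is at most $Cs^2\Area(\Sigma_j)$. Let $\chi$ be the logarithmic cutoff on $M$ that vanishes within distance $s^2$ of $\BB$ and equals one beyond distance $s$. Summing over dyadic annuli gives
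$$
\av(|\nabla\chi|^2+1-\chi)\le C\,|\BB|\left(\frac1{|\log s|}+s^2\right)
$$
on every $\hS_j$. Fix $s$ small enough for (a). Apply Lemma~\ref{gap} to the support of $\chi$, with $\eta/2$ in place of $\eta$. Since the areas tend to infinity, (b) holds for large $j$. So does (c), by Lemma~\ref{good}.
\end{proof}

\section{Seifert manifolds over triangle orbifolds}\label{seifert}

A triangle orbifold has the form $X/\Gamma$, where $X$ is the Euclidean or the hyperbolic plane. Here $\Gamma$ is the orientation-preserving subgroup of the group generated by reflections in the sides of a triangle with angles $\pi/p,\pi/q,\pi/r$. The images of this triangle tile $X$. The next fact is well known. Its proof is a form of Serre's argument that triangle groups do not split \cite{Serre}.

\begin{lemma}\label{cross}
For every complete geodesic $\ell\subset X$ there is an element $\gamma\in\Gamma$ such that $\gamma\ell$ crosses $\ell$ transversely.
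\end{lemma}

\begin{proof}
Suppose that each translate of $\ell$ equals $\ell$ or is disjoint from it. Then $\ell$ contains no vertex of order at least three. At most one of $p,q,r$ equals two, so these vertices span a connected graph in the tiling. The graph is the whole 1-skeleton, or else the 1-skeleton of the tiling by rhombi centered at the vertices of order two. It has vertices on both sides of $\ell$. Hence some triangle $P_1P_2P_3$ of the tiling has $P_1$ and $P_2$ strictly on opposite sides of $\ell$.

Let $s_{ij}$ be the reflection in the line $P_iP_j$. Then $a=s_{13}s_{12}$, $b=s_{12}s_{23}$ and $ab$ are nontrivial rotations in $\Gamma$ about $P_1$, $P_2$ and $P_3$. For $i=1,2$, let $D_i$ be the closed half-plane bounded by $\ell$ that contains $P_i$. The half-planes $D_2$ and $aD_2$ are distinct and lie at the same positive distance from $P_1$, so they are not nested. Their boundaries do not meet, so they are disjoint, and $aD_2\subset\mathrm{int}\,D_1$. In the same way $bD_1\subset\mathrm{int}\,D_2$. Thus $ab$ maps $D_1$ onto a proper subset of itself, which is impossible for an element of finite order.
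\end{proof}

Let $\pi:M\to X/\Gamma$ be a Seifert fibration with $M$ oriented and with nonzero Euler number. The fibers are the orbits of a circle action. Let $\omega$ be the pullback of the area form of the base. The curvature of a connection for the action has nonzero integral over the base. By adding the pullback of a 1-form to the connection we can make its curvature constant. Any positive multiple $\alpha$ of the resulting connection form satisfies
$$
d\alpha=\kappa\,\omega,\qquad\kappa\ne0\mbox{ constant}.
$$
The {\em standard metrics} are those of the form $g_0=\pi^*g_X+\alpha^2$. There is no restriction on the length of the fibers.

The vector field $V$ tangent to the fibers with $\alpha(V)=1$ is a unit Killing field for $g_0$. With compatible orientations, $\omega$ is the contraction of the volume form of $g_0$ with $V$. The universal cover $\widetilde M$ fibers by lines over $X$, equivariantly with respect to a surjection $\pi_1(M)\to\Gamma$. These lines are geodesics. Therefore the preimage in $\widetilde M$ of a curve in $X$ is minimal exactly when the curve is a geodesic.

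Choose $\UU_0$ for this $g_0$ as in Section~\ref{sheets}. Given $g\in\UU_0$ and an embedded minimal surface $\Sigma\subset(M,g)$, define
$$
u=g(V,\nu):\hS\to[-2,2].
$$
The function $|u|$ descends to $\Sigma$. The pullback of $\omega$ to $\hS$ is $Ju$ times the area form, where $J$ is the ratio of the volume forms of $g_0$ and $g$. In particular $J\ge1/8$.

Up to sign, $Lu$ is the rate of change of the mean curvature of $\Sigma$ under the flow of $V$. Equivalently, it is the rate of change when $\Sigma$ is held fixed and the metric varies in the direction of the Lie derivative $k=\mathcal L_Vg$. This is bounded by a universal multiple of $|\nabla k|+|k||A|$. Since $\mathcal L_Vg_0=0$, we have
\begin{equation}\label{killing}
|Lu|\le\epsilon(g)(1+|A|),
\end{equation}
where $\epsilon(g)$ does not depend on $\Sigma$ and tends to zero as $g\to g_0$.

We can now show that the surfaces of Lemma~\ref{package} are, on average, almost tangent to the fibers.

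\begin{lemma}\label{vertical}
Let $g\in\UU_0$ with $\epsilon=\epsilon(g)\le1$. Suppose that $\Sigma,\chi,w$ satisfy (a) and (b) of Lemma~\ref{package} with $\eta\le1$. Then for every $\tau\in(0,1)$,
$$
\av(|u|)\le C\bigl(\tau+e^{1/\tau}\sqrt{\eta+\epsilon}\,\bigr),
$$
where $C$ depends only on $g_0$ and $\UU_0$.
\end{lemma}

\begin{proof}
Throughout the proof $C$ denotes a constant depending only on $g_0$ and $\UU_0$. Taking $f=\chi$ in (b) gives
$$
\av(|\nabla\chi-\chi w|^2)+\av(\chi^2|A|^2)\le2\eta+\sup|\mathrm{Ric}|.
$$
With (a), this implies
\begin{equation}\label{energy}
\av(\chi^2|w|^2)+\av(\chi^2|A|^2)\le C .
\end{equation}
Integration by parts, followed by (a), \eqref{killing} and \eqref{energy}, gives
$$
Q(\chi u)=\int_{\hS}u^2|\nabla\chi|^2-\chi^2uLu\le C(\eta+\epsilon)\Area(\hS).
$$
Now take $f=\chi u$ in (b). Since $\nabla f-fw=\chi(\nabla u-uw)+u\nabla\chi$, we obtain
\begin{equation}\label{harnack}
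\av(\chi^2|\nabla u-uw|^2)\le C(\eta+\epsilon).
\end{equation}

Let $\beta$ be the odd Lipschitz function with
$$
\beta(s)=\max\{0,\,1+\tau\log(s/\tau)\}\ \mbox{ for }0<s\le\tau,\qquad\beta(s)=1\ \mbox{ for }s\ge\tau .
$$
It satisfies $|s\beta'(s)|\le\tau$ and $|\beta'(s)|\le e^{1/\tau}$ almost everywhere. So
$$
|\nabla(\chi\beta(u))|\le|\nabla\chi|+\tau\chi|w|+e^{1/\tau}\chi|\nabla u-uw| .
$$
Apply Stokes' theorem to the Lipschitz 1-form $\chi\beta(u)\alpha$ on the closed oriented surface $\hS$. This gives
$$
\kappa\int_{\hS}J\chi\,u\beta(u)=-\int_{\hS}d(\chi\beta(u))\wedge\alpha .
$$
The integrand on the left is nonnegative and $\kappa\ne0$. By the Cauchy--Schwarz inequality, (a), \eqref{energy} and \eqref{harnack},
$$
\av(\chi\,u\beta(u))\le C\bigl(\sqrt\eta+\tau+e^{1/\tau}\sqrt{\eta+\epsilon}\,\bigr).
$$
Finally $|u|\le\tau+\chi\,u\beta(u)+2(1-\chi)$, and the last term has average at most $2\eta$.
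\end{proof}

\section{Non-existence of large surfaces of bounded index}\label{proofs}

The constants $C_0$ of Section~\ref{sheets} and $C$ of Lemma~\ref{vertical} do not depend on the index. This is what allows a single neighborhood of $g_0$ to serve for all indices.

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, there are metrics $g_k\to g_0$ that satisfy the hypothesis of Lemma~\ref{package}. Apply that lemma to $g_k$ with $\eta=1/k$ and $R=2k$. We obtain embedded $g_k$-minimal surfaces $\Sigma_k$, with functions $u_k=g_k(V,\nu)$. Let $\theta_k=\av(|u_k|)$. Lemma~\ref{vertical} shows that $\limsup\theta_k\le C\tau$ for every $\tau\in(0,1)$. Hence $\theta_k\to0$.

By the Gauss equation and volume comparison, an intrinsic ball of radius $R$ on which $|A|\le C_0$ has area at most a number $v(R)$ independent of $k$. Choose $R_k\le k$ tending to infinity so slowly that $v(R_k)\theta_k\to0$. If $x\in G(\Sigma_k,2k)$ and $y\in B(x,R_k)$, then $|A|\le C_0$ on $B(y,R_k)$. Fubini's theorem therefore gives
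$$
\int_{G(\Sigma_k,2k)}\Bigl(\int_{B(x,R_k)}|u_k|\Bigr)dx\le v(R_k)\,\theta_k\,\Area(\Sigma_k).
$$
By (c), there is a point $x_k\in\Sigma_k$ with
$$
|A|\le C_0\mbox{ on }B(x_k,R_k)\qquad\mbox{and}\qquad\int_{B(x_k,R_k)}|u_k|\le2v(R_k)\theta_k .
$$

The curvature bound and elliptic estimates imply that a subsequence of the pointed surfaces $(\Sigma_k,x_k)$ converges smoothly on intrinsic balls. The limit is a complete, connected, immersed minimal surface $F$ in $(M,g_0)$. Since the integrals above tend to zero, $V$ is everywhere tangent to $F$. Since the $\Sigma_k$ are embedded and transverse intersections persist under small perturbations, $F$ has no transverse self-intersection.

Lift the universal cover of $F$ to $\widetilde M$. It is minimal and tangent to the fibers, so it locally coincides with the preimage of a geodesic of $X$. By connectedness it lies in the preimage $P$ of a single complete geodesic $\ell$, and by completeness it maps onto $P$. Lemma~\ref{cross} gives an element of $\Gamma$ that moves $\ell$ to a geodesic crossing it. A lift of this element to $\pi_1(M)$ moves $P$ to a plane that meets $P$ transversely. Thus $F$ has a transverse self-intersection, a contradiction.
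\end{proof}

For Theorem~\ref{classify} we use the following result of Marques and Neves \cite[Propositions 3.4 and 3.5]{MN}. If $\Sigma$ is an embedded minimal surface in a closed orientable 3-manifold with a bumpy metric, and $\hS$ is stable, then there is a two-sided embedded minimal surface of index one whose area exceeds that of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{classify}]
Corollary~\ref{finite} shows that (1) implies (2).

Assume (2), and let $g$ be bumpy. The base is a Euclidean or hyperbolic orbifold with positive genus or at least four cone points. It contains simple closed curves $c_k$, missing the cone points, that represent elements of its orbifold fundamental group with positive translation lengths tending to infinity. The preimage of $c_k$ in $M$ is an embedded $\pi_1$-injective torus. It is homotopic to a least area immersed torus $T_k$ \cite{SU,SY}. By \cite[Theorem 5.1]{FHS}, $T_k$ is embedded or double covers an embedded one-sided surface. In both cases its image is an embedded minimal surface $\Sigma_k$ with $\hS_k$ stable.

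Suppose that a subsequence of the $T_k$ has bounded area. These tori have uniformly bounded curvature \cite{Schoen}, and so their intrinsic diameters are bounded. Each $\pi_1(T_k)$ is then generated by loops of uniformly bounded length. One of these loops projects to a conjugate of a nonzero power of $c_k$. This bounds the translation length of $c_k$, contrary to its choice. Hence $\Area(\Sigma_k)\to\infty$, and the result of Marques and Neves gives (1).
\end{proof}

\noindent
{\bf Remark.} Every manifold in Theorem~\ref{main} is finitely covered by a circle bundle of nonzero Euler number over an orientable surface of positive genus. So property (1) of Theorem~\ref{classify} can fail for a manifold and hold for a finite cover.

\section{Questions}

Our argument leaves the following cases undecided.
\begin{enumerate}
\item Does some closed hyperbolic 3-manifold carry an open set of metrics in which index bounds area? The proof above needs a vector field that is almost Killing.
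\item Does some Seifert manifold over a triangle orbifold with Euler number zero carry such an open set? These manifolds contain a stable surface for every metric, and the use of Stokes' theorem in Lemma~\ref{vertical} gives no information.
\item How does the area bound of Theorem~\ref{main} grow with the index?
\end{enumerate}

\end{document}
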